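\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\reach}{\rightsquigarrow}

\title{A short proof of the Bernoulli property for skew products with quasi-elliptic fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dong and Kanigowski proved that a skew product over a hyperbolic system is Bernoulli if the cocycle is H\"older, aperiodic and of zero mean, and the fiber flow is quasi-elliptic with a regular generating partition. We give a short proof which uses neither the central nor the local limit theorem. Two copies of the base run independently until the difference of their ergodic sums cancels the offset in the fiber, and optional stopping bounds the waiting time. The argument also shows that the generating partition can be dropped from the hypotheses.
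\end{abstract}

\tableofcontents

\section{Introduction}

A measure preserving system is \emph{Bernoulli} if it is isomorphic to the shift on a sequence of independent, identically distributed random variables. Many smooth systems have this property, among them ergodic toral automorphisms \cite{Katz}, geodesic flows on hyperbolic surfaces \cite{OW} and mixing Anosov maps with Gibbs measures \cite{Bow}. The usual proof matches the futures issuing from two typical pasts. For a partially hyperbolic system this becomes difficult when orbits separate along the center.

Skew products are a standard setting in which to study this difficulty. Weakly mixing isometric extensions of Bernoulli shifts are Bernoulli \cite{AS,Rud}, and so are certain extensions with rank one fibers \cite{BS}. On the other hand, the property can fail for fibers of positive entropy \cite{Kal}, and even for smooth fibers of zero entropy \cite{KRV}. Dong and Kanigowski \cite{DK} established it for
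$$
\sigma_\phi(\omega,y)=(\sigma\omega,K_{\phi(\omega)}y)
$$
in the following situation:
\begin{itemize}
\item $\sigma$ is a subshift of finite type carrying a Gibbs measure;
\item $\phi$ is a real H\"older function, aperiodic and with integral zero;
\item $(K_t)$ is an ergodic quasi-elliptic flow with a regular generating partition.
\end{itemize}
More recently, Nowak \cite{Now} treated some Kochergin flows in the fiber, and Dong and Qiao \cite{DQ} treated exponentially mixing fibers when the mean is nonzero. The purpose of this paper is to give a simpler proof of the theorem of \cite{DK}.

\subsection{Main results}

Throughout, $(N,d)$ is a metric space, $\nu$ is a Borel probability measure whose completion makes $N$ a Lebesgue space, and $(K_t)$ is a measurable flow preserving $\nu$. The next two definitions are those used in \cite{DK}.

\begin{definition}
The flow is \emph{quasi-elliptic} if one can find positive numbers $a_i,b_i,\delta_i$ and measurable sets $N_i,Z_j\subset N$, with
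$$
a_i\to\infty,\quad a_i/b_i\to0,\quad \delta_i\to0,\quad \nu(N_i)\to1,\quad \nu(Z_j)\to1,
$$
which have the following properties.
\begin{itemize}
\item[(\textbf A)] To each $i$ and $y,y'\in N_i$ is attached a time $\ell=\ell_i(y,y')\in[0,a_i]$ with $d(y,K_{-\ell}y')<\delta_i$.
\item[(\textbf B)] For each $j$, $\sup_{y\in Z_j}d(K_ty,y)\to0$ as $t\to0$.
\item[(\textbf C)] Given $\eta>0$, there is $j$ with $\nu(Z_j)>1-\eta$ such that, for all large $i$ and all $y,y'\in N_i$, with $\ell=\ell_i(y,y')$,
$$
d(K_ty,K_{t-\ell}y')<\eta\quad\text{whenever } 0\le t\le b_i \text{ and } K_ty\in Z_j.
$$
\end{itemize}
\end{definition}

\begin{definition}
A real function $\phi$ on the base is \emph{aperiodic} if it cannot be written almost everywhere as
\begin{equation}\label{eq:per}
\phi=\rho+h-h\circ\sigma+\lambda q
\end{equation}
with $\rho\in\R$, $\lambda>0$, $h$ measurable and $q$ integer valued.
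\end{definition}

\begin{theorem}\label{main}
Let $\mu$ be the Gibbs measure of a H\"older potential on a mixing subshift of finite type $(\Sigma_A,\sigma)$. Let $\phi:\Sigma_A\to\R$ be H\"older and aperiodic, with $\int\phi\rd\mu=0$. If $(K_t,N,\nu,d)$ is quasi-elliptic, then $(\sigma_\phi,\Sigma_A\times N,\mu\times\nu)$ is Bernoulli.
\end{theorem}

This is the main theorem of \cite{DK}, without the assumptions that the flow is ergodic and has a regular generating partition.

\begin{remark}
In \cite{DK} the base is called transitive, and this has to be read as mixing. If $A$ is irreducible with period greater than one, then $\sigma_\phi$ has a nontrivial finite factor and is never Bernoulli. Aperiodicity of $\phi$ does not exclude this case: it persists when the base is multiplied by the flip of two points, as one sees by averaging \eqref{eq:per} over the two points. So Theorem \ref{main} covers every transitive base for which the conclusion is possible.
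\end{remark}

Coding by a Markov partition is H\"older and is an isomorphism for Gibbs measures \cite{Bow}. As in \cite{DK}, this gives the smooth version.

\begin{corollary}
Theorem \ref{main} remains true if the base is a mixing Anosov diffeomorphism, or a mixing basic set of an Axiom A diffeomorphism, with a Gibbs measure.
\end{corollary}

For examples of quasi-elliptic flows, including typical translation flows, see \cite[Section 6]{DK}.

\subsection{The method and its sources}

We keep the general plan of \cite{DK}. Given two pasts whose fiber points are offset by a time $\ell$, one first makes the two ergodic sums differ by nearly $\ell$, and afterwards uses the same symbols in both futures. In \cite{DK} the first step is a matching of cylinders, whose measures are compared by a mixing local limit theorem for conditional measures. The quantitative matching in \cite{Now} also rests on limit theorems for conditional measures.

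Here we let the two futures evolve independently and wait. After a change of $\phi$ by a coboundary, the difference of the sums is a martingale, and its first two moments show that the wait is of order $\ell^2$. Aperiodicity is needed only in a qualitative form: the desired configuration can be reached. In addition, we condition on the fiber point itself and allow any finite partition of the fiber. We therefore do not have to construct a generator, to identify the atoms of its past by an entropy argument, or to know beforehand that $\sigma_\phi$ is ergodic. Beyond elementary probability, we quote only the textbook Theorems \ref{classical} and \ref{ornstein}.

The tools have classical origins. Running independent copies until they nearly meet is the variant of Doeblin's coupling used by Lindvall \cite{Lin} in renewal theory. Lemma \ref{gordin} is Gordin's decomposition \cite{Gor}. Lemma \ref{reach} is of a known type (compare \cite{Gui} and \cite[Section 4]{ANS}), and the subgroup in its proof is a version of the group of topological essential values \cite{Atk}. Lemma \ref{hit} adapts a standard hitting time estimate for martingales \cite[Chapter 17]{LPW}. All three lemmas are proved below.

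\section{Preliminaries}

\subsection{Subshifts of finite type and conditional measures}

Let $A$ be a zero-one matrix, some power of which is positive. A sequence of symbols is \emph{admissible} if $A_{ab}=1$ whenever $b$ follows $a$ in it. The shift $\sigma$ acts on the space $\Sigma_A$ of admissible sequences $(\omega_j)_{j\in\Z}$. Let $\Sigma_A^-$ be the space of admissible \emph{pasts} $x=(\dots,x_{-1},x_0)$. Put
$$
X_j(\omega)=(\dots,\omega_{j-1},\omega_j)\in\Sigma_A^-,
$$
and let $\mu^-$ be the law of $X_0$ under $\mu$.

We write $xw$ for the past obtained by appending a word $w$ to $x$, always assuming that the result is admissible. We write $\pi x$ for $x$ with its last symbol erased. For $\alpha\in(0,1)$ let $d_\alpha(x,x')=\alpha^k$, where $k$ is the length of the longest common final word of $x$ and $x'$. Thus $d_\alpha(x,x')<1$ exactly when $x_0=x_0'$.

We use the Ruelle--Perron--Frobenius theorem and Sinai's lemma in the following form; see \cite[Proposition 1.2, Theorem 2.2 and Chapter 3]{PP}, with time reversed.

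\begin{theorem}\label{classical}
Let $\mu$ be a Gibbs measure with H\"older potential and let $\phi$ be H\"older. For $\alpha$ close enough to $1$ the following hold on $(\Sigma_A^-,d_\alpha)$.
\begin{itemize}
\item[(1)] There is a positive Lipschitz function $g$, with $\sum_ag(xa)=1$ for all $x$, such that $\mu(\omega_1=a\mid X_0=x)=g(xa)$.
\item[(2)] Put $P\psi(x)=\sum_ag(xa)\psi(xa)$. If $\psi$ is Lipschitz and $\int\psi\rd\mu^-=0$, then $P^n\psi\to0$ exponentially fast in the Lipschitz norm.
\item[(3)] $\phi=\psi(X_1)+h\circ\sigma-h$ for some Lipschitz $\psi$ and some continuous $h:\Sigma_A\to\R$.
\end{itemize}
\end{theorem}

Fix such an $\alpha$. By (1), $(X_j)$ is a Markov chain which steps from $x$ to $xa$ with probability $g(xa)$. For every $x\in\Sigma_A^-$, let $\mu_x^+$ be the law of the future $(\omega_j)_{j\ge1}$ when this chain starts at $X_0=x$.

\subsection{Cocycles and martingales}

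\begin{lemma}\label{gordin}
If $\psi$ is Lipschitz and $\int\psi\rd\mu^-=0$, then $\psi=\tilde\psi+u\circ\pi-u$, where $u,\tilde\psi$ are Lipschitz and $P\tilde\psi=0$.
\end{lemma}

\begin{proof}
Take $u=\sum_{n\ge1}P^n\psi$. Then $P(u\circ\pi)=u=P\psi+Pu$.
\end{proof}

Adding a coboundary $h\circ\sigma-h$ to $\phi$ preserves aperiodicity, and it conjugates the skew product by $(\omega,y)\mapsto(\omega,K_{h(\omega)}y)$. By Theorem \ref{classical}(3) and Lemma \ref{gordin}, we may therefore assume from now on that
$$
\phi=f(X_1),\qquad f\text{ is Lipschitz},\qquad Pf=0.
$$
The ergodic sums $S_n=f(X_1)+\dots+f(X_n)$ then form a martingale under every $\mu_x^+$. Set $M=2\|f\|_\infty$ and $\varrho^2=\int f^2\rd\mu^-$. Both are positive, since $\phi$ is aperiodic.

For $w=w_1\dots w_n$ write $S(x,w)=\sum_{j=1}^nf(xw_1\dots w_j)$. Appending the same symbol to two pasts multiplies their distance by $\alpha$. Summing a geometric series for $f$ and for $\log g$, we find $C_0\ge1$ such that, whenever $x_0=x_0'$,
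\begin{equation}\label{eq:dist}
|S(x,w)-S(x',w)|\le C_0d_\alpha(x,x')\ \text{ for all }w,
\qquad
\mu_{x'}^+\ge e^{-C_0d_\alpha(x,x')}\mu_x^+.
\end{equation}

\section{Coupling of conditional measures}

This section concerns only the base. When two copies of the chain are considered, the second one carries primes.

\begin{proposition}\label{coupling}
For each $\delta\in(0,1)$ there is $C_\delta$ with the following property. For all $x,x'\in\Sigma_A^-$ and $s\in\R$ there is a coupling of $\mu_x^+$ and $\mu_{x'}^+$ such that, for every $n\ge1$,
$$
\Prob\big(\omega_n\ne\omega_n'\ \text{ or }\ |s+S_n-S_n'|\ge\delta\big)\le\delta+C_\delta\frac{1+|s|}{\sqrt n}.
$$
\end{proposition}

Call a triple $(x,x',s)\in\Sigma_A^-\times\Sigma_A^-\times\R$ a \emph{state}. Two words $w,w'$ of the same length, possibly empty, define the \emph{move}
$$
(x,x',s)\longmapsto\big(xw,\ x'w',\ s+S(x,w)-S(x',w')\big).
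$$
Fix $\delta\in(0,1)$. Our target is the open set
$$
G=\{(x,x',s):\ |s|+C_0d_\alpha(x,x')<\delta\}.
$$

\subsection{The target can be reached}

\begin{lemma}\label{reach}
Every state is taken into $G$ by some move.
\end{lemma}

\begin{proof}
Write $e\reach e'$ if moves take the state $e$ arbitrarily close to the state $e'$. This relation is transitive, since moves are continuous, have open domains, and compose to give moves. It is also invariant under translation of the third coordinate and under $(x,x',s)\mapsto(x',x,-s)$. So, for a fixed past $o$, the set
$$
H=\{s\in\R:\ (o,o,0)\reach(o,o,s)\}
$$
is a closed subgroup of $\R$.

If $x_0=x_0'$, we can append to $x$ and $x'$ a common word ending in an arbitrarily long final word of $o$. Using \eqref{eq:dist} and passing to a subsequence, we get
\begin{equation}\label{eq:home}
(x,x',s)\reach(o,o,s')\quad\text{for some $s'$ with }|s'-s|\le C_0d_\alpha(x,x').
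\end{equation}
By mixing, every state can be moved to one with $x_0=x_0'$. If $H=\R$, it follows that $e\reach(o,o,0)\in G$ for every $e$, and we are done.

Otherwise $H\subset\lambda\Z$ for some $\lambda>0$, and we shall contradict aperiodicity. Write $x\sim x'$ if $x=vw$ and $x'=vw'$ for some past $v$ and words $w,w'$ of equal length. This is an equivalence relation, and by mixing its classes are dense. For such $x,x'$ put
$$
\Delta(x,x')=\sum_{j\ge0}\big(f(\pi^jx)-f(\pi^jx')\big)=S(v,w)-S(v,w').
$$
Appending common words shows that $(o,o,0)\reach(v,v,0)$, and one more move leads to $(x,x',\Delta(x,x'))$. Hence, by \eqref{eq:home},
$$
\operatorname{dist}\big(\Delta(x,x'),\lambda\Z\big)\le C_0d_\alpha(x,x')\quad\text{if }x\sim x'\text{ and }x_0=x_0'.
$$
On the class of $o$ define $h(x)=\Delta(x,o)\bmod\lambda$. On this class
\begin{equation}\label{eq:h}
h(x)-h(x')=\Delta(x,x')\pmod\lambda,
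\end{equation}
so $h$ is uniformly continuous and extends to a continuous map $\Sigma_A^-\to\R/\lambda\Z$. Then \eqref{eq:h} holds for all equivalent pairs $x=vw$, $x'=vw'$: both sides are continuous in $v$, and they agree on the dense class of $\pi^{|w|}o$.

Since $\Delta(x,x')=f(x)-f(x')+\Delta(\pi x,\pi x')$, it follows from \eqref{eq:h} that the continuous map $f-h+h\circ\pi:\Sigma_A^-\to\R/\lambda\Z$ is constant on each class. It is therefore constant. Thus $\phi=\rho+h(X_0)\circ\sigma-h(X_0)\pmod\lambda$ for some $\rho$. Lifting $h$ to $[0,\lambda)$ gives a representation of the form \eqref{eq:per}, a contradiction.
\end{proof}

\subsection{The waiting time}

Start two \emph{independent} chains at $x$ and $x'$, and put
$$
D_j=s+S_j-S_j',\qquad \tau=\inf\{j\ge0:\ (X_j,X_j',D_j)\in G\}.
$$
In the joint filtration, $(D_j)$ is a martingale with increments bounded by $M$.

\begin{lemma}\label{hit}
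There is $C_\delta\ge1$ such that $\Prob(\tau>n)\le C_\delta(1+|s|)/\sqrt n$ for all $x,x',s$ and all $n\ge1$.
\end{lemma}

\begin{proof}
The states with third coordinate in $[-M,M]$ form a compact set. By Lemma \ref{reach}, it is covered by the preimages of $G$ under finitely many moves. Let $L$ bound the lengths of these moves. The two chains perform any one of them, where it is defined, with probability at least $p=(\min g)^{2L}$. By the Markov property,
\begin{equation}\label{eq:visits}
p\sum_{j\ge0}\Prob(j<\tau,\ |D_j|\le M)\le\sum_{j\ge0}\Prob(j<\tau\le j+L)\le L.
\end{equation}
We may assume that $|s|<\sqrt n$. Let $\theta$ be the minimum of $\tau$, $n$ and the first $j$ with $|D_j|\ge\sqrt n$. Then $|D_\theta|\le\sqrt n+M$.

\emph{First moment.} If $|D_j|>M$, the next step cannot change the sign of $D_j$, so $|D_{j+1}|-|D_j|$ has conditional mean zero. In any case this increment is at most $M$. Summing over $j<\theta$ and using \eqref{eq:visits}, we obtain
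$$
\E|D_\theta|\le R:=|s|+ML/p.
$$

\emph{Second moment.} Given the history up to time $j-1$, the variables $f(X_j)$ and $f(X_j')$ are independent and centered. Hence
$$
\E D_\theta^2=s^2+\E\sum_{j=1}^\theta\big(f(X_j)^2+f(X_j')^2\big).
$$
By Lemma \ref{gordin} with $\psi=f^2-\varrho^2$, the process $\sum_{j=1}^k(f(X_j)^2-\varrho^2)$ is a martingale of mean zero plus $u(X_0)-u(X_k)$. The same holds for the second chain. Optional stopping gives
$$
2\varrho^2\,\E\theta\le\E D_\theta^2+4\|u\|_\infty\le(\sqrt n+M)R+4\|u\|_\infty.
$$

If $\tau>n$, then $|D_\theta|\ge\sqrt n$ or $\theta=n$. By Markov's inequality,
$$
\Prob(\tau>n)\le\frac{R}{\sqrt n}+\frac{(\sqrt n+M)R+4\|u\|_\infty}{2\varrho^2n},
$$
which is a bound of the required form.
\end{proof}

\begin{proof}[Proof of Proposition \ref{coupling}]
Run the chains independently up to time $\tau$. Given the history up to $\tau$, the remaining futures have laws $\mu^+_{X_\tau}$ and $\mu^+_{X'_\tau}$. By the definition of $G$, the pasts $X_\tau$ and $X'_\tau$ end in the same symbol, and \eqref{eq:dist} gives $\mu^+_{X'_\tau}\ge(1-\delta)\mu^+_{X_\tau}$. We can therefore couple these futures so that they are identical with probability at least $1-\delta$. On this event, for every $n\ge\tau$ we have $\omega_n=\omega_n'$ and, again by \eqref{eq:dist},
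$$
|s+S_n-S_n'|\le|D_\tau|+C_0d_\alpha(X_\tau,X_\tau')<\delta.
$$
It remains to apply Lemma \ref{hit}.
\end{proof}

\section{Very weak Bernoulli property}

For probability measures $\Lambda,\Lambda'$ on words of length $n$ in a finite alphabet, let
$$
\bar d_n(\Lambda,\Lambda')=\min\frac1n\sum_{j=1}^n\Prob(\xi_j\ne\xi_j'),
$$
where the minimum is over all couplings $(\xi,\xi')$ of $\Lambda$ and $\Lambda'$. This function is continuous and jointly convex.

Let $T$ be an automorphism of a Lebesgue space and $\mathcal R$ a finite partition. Let $\xi_j$ be the atom of $\mathcal R$ containing the image of a random point under $T^j$. The partition is \emph{very weak Bernoulli} (VWB) if for each $\epsilon>0$ there is $n$ such that, for all $m\ge0$,
\begin{equation}\label{eq:vwb}
\E\,\bar d_n\Big(\operatorname{Law}(\xi_1,\dots,\xi_n\mid\xi_{-m},\dots,\xi_0),\ \operatorname{Law}(\xi_1,\dots,\xi_n)\Big)<\epsilon.
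\end{equation}

\begin{theorem}[Ornstein; see \cite{Orn} and {\cite[Theorems A and B]{OW}}]\label{ornstein}
Let $(\mathcal R_k)$ be a refining sequence of finite VWB partitions. If the partitions $T^j\mathcal R_k$, for $j\in\Z$ and $k\ge1$, together generate the $\sigma$-algebra modulo null sets, then $T$ is Bernoulli.
\end{theorem}

\subsection{A criterion for skew products}

Let $\cP$ be the partition of $\Sigma_A$ according to $\omega_0$. Let $\cQ$ be any finite Borel partition of $N$, and write $\cQ(y)$ for the atom containing $y$. Put $\hat\mu=\mu^-\times\nu$. For $z=(x,y)\in\Sigma_A^-\times N$, let $\Lambda_z^n$ be the law under $\mu_x^+$ of the word
$$
\big(\omega_j,\ \cQ(K_{S_j}y)\big)_{1\le j\le n}.
$$

\begin{lemma}\label{criterion}
The partition $\cP\times\cQ$ is VWB for $\sigma_\phi$ if $\inf_nI_n=0$, where
$$
I_n=\iint\bar d_n(\Lambda_z^n,\Lambda_{z'}^n)\rd\hat\mu(z)\rd\hat\mu(z').
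$$
\end{lemma}

\begin{proof}
Since $\sigma_\phi^{-1}(\omega,y)=(\sigma^{-1}\omega,K_{-f(X_0)}y)$, every $\xi_j$ with $j\le0$ is a function of $z=(X_0,y)$. The variable $z$ has law $\hat\mu$, and given $z$ the word $(\xi_1,\dots,\xi_n)$ has law $\Lambda_z^n$. So the two laws in \eqref{eq:vwb} are $\E(\Lambda_z^n\mid\xi_{-m},\dots,\xi_0)$ and $\int\Lambda_{z'}^n\rd\hat\mu(z')$. By convexity, the left side of \eqref{eq:vwb} is at most $I_n$ for every $m$.
\end{proof}

\section{Proof of Theorem \ref{main}}

The partition $\cP$ generates the base, and some refining sequence of finite Borel partitions generates the $\sigma$-algebra of $N$ modulo null sets. By Theorem \ref{ornstein} and Lemma \ref{criterion}, it suffices to show that $\inf_nI_n=0$ for every finite Borel partition $\cQ$. Fix $\cQ$ and $\epsilon\in(0,1)$.

\subsection{Good subsets of the fiber}

Choose a closed subset of each atom of $\cQ$ so that the union has measure greater than $1-\epsilon$. Each point of one of these closed sets is at positive distance from the others. Discarding the points for which this distance is very small, we obtain $\eta\in(0,\epsilon)$ and a set $F$ with $\nu(F)>1-\epsilon$, such that any two points of $F$ at distance less than $2\eta$ lie in the same atom.

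Let $Z$ be the set $Z_j$ given by (\textbf C) for this $\eta$. By (\textbf B), there is $\delta\in(0,\epsilon)$ such that $d(K_ty,y)<\eta$ for $y\in Z$ and $|t|<\delta$. Put $W=F\cap Z$, so that $\nu(N\setminus W)<2\epsilon$.

Since the sums $S_j$ take both signs, we replace $N_i$ by $N_i'=K_{b_i/2}N_i$. Let $i$ be large and let $y,y'\in N_i'$. Applying (\textbf C) to $K_{-b_i/2}y$ and $K_{-b_i/2}y'$, we find $\ell\in[0,a_i]$ such that
\begin{equation}\label{eq:fiber}
|t|\le b_i/2,\quad |t-\ell-t'|<\delta,\quad K_ty,\,K_{t'}y'\in W
\quad\Longrightarrow\quad \cQ(K_ty)=\cQ(K_{t'}y').
\end{equation}
Indeed, both points lie in $F$ and are at distance less than $\eta$ from $K_{t-\ell}y'$, the first by (\textbf C) and the second by the choice of $\delta$.

\subsection{Concluding the proof}

Take $n=\lceil a_ib_i\rceil$. Then
\begin{equation}\label{eq:scale}
\frac{1+a_i}{\sqrt n}\to0\quad\text{and}\quad\frac{n}{b_i^2}\to0\qquad\text{as }i\to\infty.
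\end{equation}
For $z=(x,y)$ let $\beta_n(z)=\frac1n\sum_{j=1}^n\mu_x^+(K_{S_j}y\notin W)$. The flow preserves $\nu$, so Fubini's theorem gives $\int\beta_n\rd\hat\mu=\nu(N\setminus W)<2\epsilon$.

Let $z=(x,y)$ and $z'=(x',y')$ with $y,y'\in N_i'$, and let $\ell$ be as in \eqref{eq:fiber}. Couple $\mu_x^+$ and $\mu_{x'}^+$ by Proposition \ref{coupling} with $s=-\ell$. By \eqref{eq:fiber}, the two $\cP\times\cQ$ names agree at a time $j\in[1,n]$ unless one of the following occurs:
\begin{itemize}
\item $\omega_j\ne\omega_j'$ or $|S_j-\ell-S_j'|\ge\delta$, which has probability at most $\delta+C_\delta(1+a_i)/\sqrt j$;
\item $|S_j|>b_i/2$, which has probability at most $M^2n/b_i^2$, because the martingale $S_j$ satisfies $\E S_j^2\le jM^2/4$;
\item $K_{S_j}y\notin W$ or $K_{S_j'}y'\notin W$.
\end{itemize}
Averaging over $j$ gives
$$
\bar d_n(\Lambda_z^n,\Lambda_{z'}^n)\le\delta+2C_\delta\frac{1+a_i}{\sqrt n}+\frac{M^2n}{b_i^2}+\beta_n(z)+\beta_n(z').
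$$
Both sides are measurable in $(z,z')$, however $\ell$ and the coupling were chosen. We integrate, using $\bar d_n\le1$ when $y$ or $y'$ lies outside $N_i'$, and obtain
$$
I_n\le5\epsilon+2C_\delta\frac{1+a_i}{\sqrt n}+\frac{M^2n}{b_i^2}+2\nu(N\setminus N_i).
$$
The number $\delta$ does not depend on $i$. Letting $i\to\infty$ and using \eqref{eq:scale}, we get $\inf_nI_n\le5\epsilon$. Since $\epsilon$ was arbitrary, Theorem \ref{main} follows. \qed

\end{document}
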